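# Bar lengths and fixed points of area-preserving homeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Roux, Seyfaddini and Viterbo proved that the number of contractible fixed points of a smoothable Hamiltonian homeomorphism of a closed surface, counted with multiplicity, is invariant under weak conjugacy. We give a short proof of this theorem, including the $C^0$ continuity of barcodes on which it rests. In a last section, which that proof does not use, we remove the smoothability hypothesis.

## 1. Introduction and main results

The aim of this note is to read the number of fixed points of an area-preserving surface homeomorphism off a sequence of continuous conjugacy invariants. These invariants are real numbers: the lengths of the bars in the Floer barcode.

### 1.1. Weak conjugacy and the Lefschetz index

Let $(\Sigma,\omega)$ be a closed connected surface with an area form. Let $\mathrm{Ham}$ be its group of Hamiltonian diffeomorphisms, and $\overline{\mathrm{Ham}}$ the uniform closure of $\mathrm{Ham}$ in the homeomorphism group. Two elements of $\overline{\mathrm{Ham}}$ are *weakly conjugate* if every continuous, conjugation-invariant map to a Hausdorff space takes the same value on them.

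When the set $\mathrm{Fix}_c(f)$ of contractible fixed points is finite, put
$$N(f)=\sum_{p\in \mathrm{Fix}_c(f)}|L(f,p)|,$$
where $L$ is the Lefschetz index. Such an $f$ is *smoothable* if it is a uniform limit of maps $\varphi\in\mathrm{Ham}$ with $\mathrm{Fix}_c(\varphi)=\mathrm{Fix}_c(f)$. The following is Theorem 2 of [LSV]; the smooth case is Theorem 1 there.

**Theorem 1** (Le Roux–Seyfaddini–Viterbo). *Let $f,g\in\overline{\mathrm{Ham}}$ be smoothable, with finitely many contractible fixed points. If they are weakly conjugate, then $N(f)=N(g)$.*

It is conjectured in [LSV] that smoothability always holds. A long study of local dynamics proves it there when no fixed point is accumulated by periodic orbits of every period. We neither reprove that criterion nor settle the conjecture. We show that neither is needed for weak conjugacy.

**Theorem 2.** *Theorem 1 holds without the smoothability hypothesis.*

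### 1.2. Bar lengths

For $\varphi\in\mathrm{Ham}$, let $\beta_1(\varphi)\ge\beta_2(\varphi)\ge\cdots$ be the lengths of the finite bars of its barcode, followed by zeros.

**Theorem 3.** *Each $\beta_n$ extends to a continuous, conjugation-invariant function on $\overline{\mathrm{Ham}}$.*

With $b=\dim H_*(\Sigma)$, Theorems 1 and 2 follow from Theorem 3 and the formula
$$N(f)=b+2\,\#\{n:\beta_n(f)>0\}.\tag{1}$$

The proof of Theorem 1 rests on two observations.

* If two small perturbations $v_1,v_2$ of the identity have no common fixed point, then for any $f$, every point is moved by one of $f$, $v_1f$, $v_2f$. This gives continuity at all $f$ at once.
* Every finite bar joins a fixed point of positive index to one of negative index. We can slide the actions of the former against those of the latter without changing the fixed points. A short bar would then collapse, which is impossible. So no bar disappears in the limit.

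### 1.3. Earlier work

The strategy of counting endpoints of bars is that of [LSV], as are Lemma 7 and the idea of shifting actions by locally constant Hamiltonians. Lemma 6 is a classical displacement argument, also used there. Composing with a small Morse flow is Seyfaddini's device [Sey].

Two proofs of the continuity of barcodes are known. That of [LSV] treats the identity separately, and elsewhere compresses a map into a displaced disc by a Hofer approximation. The other combines the Kislev–Shelukhin inequality [KS], which uses the pair-of-pants product, with the continuity of the spectral norm [Sey, BHS]. Ours needs no case distinction, Hofer approximation, product or spectral invariant. Like that of [LSV], it quotes a fragmentation lemma.

The second observation replaces the argument of [LSV] that makes the barcodes of the approximations stabilize. Working with lengths also removes the need for limiting barcodes and, on the sphere, for lifting weak conjugacy to the universal cover.

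### Organization of the paper

Section 2 recalls the standard facts we use. Theorem 3 is proved in Section 3, and Section 4 completes the proof of Theorem 1. Section 5 proves Theorem 2.

## 2. Preliminaries

### 2.1. Contractible fixed points

On the sphere, put $d_f(x)=d(x,f(x))$. In positive genus, an isotopy from the identity to $f$ in $\overline{\mathrm{Ham}}$ determines a lift of $f$ to the universal cover. It is the only lift that commutes with the deck group or, on the torus, the only one with zero mean displacement. Hence it depends continuously on $f$. Let $d_f(x)$ be the distance by which it moves a lift of $x$.

In all cases $d_f(x)$ is continuous in $(f,x)$ and vanishes exactly when $x\in\mathrm{Fix}_c(f)$.

### 2.2. Floer barcodes

Let $\mathcal B_j(H)$ be the barcode of the filtered Floer homology of the contractible orbits of $H$, in degree $j$, over $\mathbb Z/2$. The grading extends the Morse index. A lower endpoint in $\mathcal B_j$ has *degree* $j$, and an upper endpoint has degree $j+1$. Thus every finite bar has one even and one odd endpoint.

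On the sphere, $\mathcal B_{j+4}$ is $\mathcal B_j$ shifted by the total area, and we count bars only for $0\le j\le3$. Otherwise we count them for all $j$. In both cases there are $b$ infinite bars.

Put $\|H\|=\int_0^1\max|H_t|\,dt$, and let $K*H$ denote the Hamiltonian that runs $H$ and then $K$. We use the following standard facts; see [PS, Us, UZ] for the first two and [Gi, GG] for the others.

**(F1)** The bottleneck distance satisfies $d_{\rm bot}(\mathcal B_j(H),\mathcal B_j(H'))\le\|H-H'\|$. In particular $d_{\rm bot}(\mathcal B_j(K*H),\mathcal B_j(H))\le\|K\|$.

**(F2)** Up to a shift of action, the barcodes depend only on the homotopy class of the flow. Up to shifts of action and degree, they depend only on the conjugacy class of $\varphi_H^1$. So the $\beta_n$ are well defined and conjugation invariant on $\mathrm{Ham}$.

**(F3)** Suppose $\mathrm{Fix}_c(\varphi^1_H)$ is finite. The number of endpoints of degree $j$ at $c$ is $\dim HF_j^{(c-\eta,c+\eta)}(H)$ for small $\eta$. This group is the direct sum of the local Floer homologies, in degree $j$, of the capped orbits of action $c$.

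**(F4)** The local Floer homology of an isolated fixed point $p$ depends only on the germ at $p$, up to a shift of degree. Its Euler characteristic is the Lefschetz index. It has dimension one if $p$ is nondegenerate. If the derivative at $p$ is unipotent, it is, up to a shift, the local Morse homology of an isolated critical point of a function on $\mathbb R^2$.

**Lemma 4.** *Let $H_s$ be a continuous path of Hamiltonians whose time-one maps have the same finite set of contractible fixed points and agree near it. Then the bars of $\mathcal B_j(H_s)$ can be numbered so that their endpoints are continuous in $s$. In particular, no bar shrinks to a point.*

*Proof.* By (F3) and (F4), the total number of finite bars is constant. By (F1), their number in each degree is lower semicontinuous, so it is constant too. The finite bars therefore form a continuous path of unordered tuples in the open half-plane $\{x<y\}$, and such a path can be ordered continuously. The infinite bars vary continuously by (F1). ∎

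### 2.3. Fragmentation

The following statements involve no Floer theory. They go back to [Fa, EPP, Sey], and we quote them from [Ser, Theorems 1 and 2 and §4].

**Fragmentation.** *Let $D_1,\dots,D_n$ be open discs covering $\Sigma$, listed in any order. Every $h\in\mathrm{Ham}$ close enough to the identity is a product $h_1\cdots h_n$, where $h_l$ is generated by a Hamiltonian compactly supported in $D_l$. The $h_l$ tend uniformly to the identity as $h$ does. The same holds in $\overline{\mathrm{Ham}}$, with area-preserving homeomorphisms $h_l$.*

**Extension** (used only in Section 5). *A smooth area-preserving embedding of a neighborhood of a closed disc, sufficiently $C^0$ close to the inclusion, agrees on that disc with a $C^0$ small element of $\mathrm{Ham}$.*

## 3. Continuity of barcodes

**Proposition 5.** *Let $f\in\overline{\mathrm{Ham}}$ and $\eta>0$. There is a neighborhood $\mathcal V$ of $f$ with the following property. If $\varphi=\varphi_H^1$ and $\psi$ lie in $\mathcal V\cap\mathrm{Ham}$, then $\psi$ is generated by some $H*G$, where the flow of $G$ stays $\eta$-close to the identity and*
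$$d_{\rm bot}(\mathcal B_j(H),\mathcal B_j(H*G))\le\eta\quad\text{for all } j.$$

Theorem 3 follows at once. Indeed, $\beta_n$ is $2$-Lipschitz for the bottleneck distance, so its oscillation vanishes at every $f$ and it extends continuously. Conjugation invariance passes to the limit.

For the same reason the barcodes themselves, taken up to shift, extend continuously to $\overline{\mathrm{Ham}}$, or to its universal cover in the case of the sphere. This recovers the continuity theorems of [LSV].

The proposition needs one lemma.

**Lemma 6.** *If $G$ is supported in a disc $D$ and $\varphi_H^1(\overline D)\cap\overline D=\emptyset$, then $\mathcal B_j(H*G)=\mathcal B_j(H)$.*

*Proof.* By (F1) we may assume that $H$ is nondegenerate. The maps $\varphi_H^1\varphi_G^s$, $0\le s\le1$, all displace $\overline D$ and agree outside it. So they have the same fixed points, with the same actions. By Lemma 4 each endpoint moves continuously in a discrete set, and is therefore constant. ∎

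*Proof of Proposition 5.* Choose $C^2$ small Morse functions $F_1,F_2$ with no common critical point and with $\|F_i\|\le\eta/4$. Put $F_0=0$ and $v_i=\varphi^1_{F_i}$. No point is fixed by both $v_1$ and $v_2$. Hence, for every $x$, the three points $v_if(x)$ are not all equal, and one of them differs from $x$.

By compactness we can cover $\Sigma$ by discs $D_1,\dots,D_n$ of diameter less than $\eta/2$ such that $\overline D_l$ is displaced by $v_{i(l)}f$ for some $i(l)\in\{0,1,2\}$. Number the discs so that $i(l)$ is nondecreasing. These displacements persist when $f$ is replaced by any map in some neighborhood $\mathcal V_0$.

If $\mathcal V$ is small enough, fragmentation gives $\varphi^{-1}\psi=h_1\cdots h_n$, where $h_l$ is generated by some $G_l$ supported in $D_l$ and all the maps $\varphi h_1\cdots h_l$ lie in $\mathcal V_0$. Put $H_l=H*G_1*\cdots*G_l$. By Lemma 6,
$$\mathcal B_j(F_{i(l)}*H_l)=\mathcal B_j(F_{i(l)}*H_{l-1}).$$
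So $\mathcal B_j(F_i*H_l)$ does not change across the block of indices with $i(l)=i$. By (F1), $\mathcal B_j(H_l)$ moves by at most $2\|F_i\|$ across that block. The three blocks contribute at most $\eta$ in total.

Finally, take $G=G_1*\cdots*G_n$. At each time its flow is a map supported in one $D_l$ composed with a product of the $h_l$. It therefore stays $\eta$-close to the identity when $\mathcal V$ is small. ∎

## 4. Counting bars and the proof of Theorem 1

**Lemma 7.** *The local Floer homology of an isolated fixed point $p$ of $\varphi\in\mathrm{Ham}$ is concentrated in one degree. Hence its dimension is $|L(\varphi,p)|$, and it lies in even degree if $L(\varphi,p)>0$ and in odd degree if $L(\varphi,p)<0$.*

*Proof.* In dimension two, a degenerate fixed point has unipotent derivative. By (F4) it suffices to consider the local Morse homology of an isolated critical point in the plane. This is $H_*(Y,Y^-)$, where $Y$ is a connected isolating block for the descending gradient flow and $Y^-\subset\partial Y$ is its exit set.

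If $Y^-$ is empty or equal to $\partial Y$, the point is a strict local extremum and the homology has dimension one. Otherwise $H_0=H_2=0$. ∎

From now on, $f\in\overline{\mathrm{Ham}}$ is such that $X=\mathrm{Fix}_c(f)$ is finite, and $m=(N(f)-b)/2$. Choose functions $P_p$, for $p\in X$, with disjoint supports and with $P_p=1$ on a small open disc $W_p\ni p$. For $t\in\mathbb R^X$, let $u_t$ be the time-one map of $\sum t_pP_p$.

**Lemma 8.** *There are $\varepsilon>0$ and a neighborhood $\mathcal U$ of $f$ such that the following holds for $\varphi\in\mathcal U\cap\mathrm{Ham}$ and $\max|t_p|\le\varepsilon$. The maps $\varphi$ and $u_t\varphi$ have the same contractible fixed points and agree near them. These points lie in $\bigcup W_p$, and composing with $u_t$ adds $t_p$ to the actions of those in $W_p$.*

*Proof.* The function $d_f$ is positive on the compact complement of $\bigcup W_p$. So is $d_{u_t\varphi}$ when $t$ is small and $\varphi$ is close to $f$. On $W_p$ the added flow is stationary and its Hamiltonian equals $t_p$. ∎

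The essential point is that $\varepsilon$ does not depend on $\varphi$.

*Proof of (1) for smoothable $f$.* Take $\varphi\in\mathrm{Ham}$ close to $f$ with $\mathrm{Fix}_c(\varphi)=X$. Then $\varphi\in\mathcal U$, and $L(\varphi,p)=L(f,p)$ for all $p\in X$. By (F3) and Lemma 7, the barcode of $\varphi$ has $N(f)$ endpoints, so it has exactly $m$ finite bars.

Put $t_p=s$ if $L(f,p)>0$, and $t_p=0$ otherwise. Using Lemma 4, follow a finite bar of $\varphi$, of length $\ell$, through the family $u_t\varphi$, $|s|\le\varepsilon$.

By Lemmas 7 and 8, its odd endpoint takes values in a discrete set, and so does its even endpoint minus $s$. Both are continuous, hence constant. The length of the bar is therefore $\ell+s$ for all $s$, or $\ell-s$ for all $s$. It stays positive, so $\ell>\varepsilon$.

Thus $\beta_n(\varphi)>\varepsilon$ for $n\le m$, and $\beta_n(\varphi)=0$ for $n>m$. Letting $\varphi$ tend to $f$, Theorem 3 gives $\beta_n(f)\ge\varepsilon$ for $n\le m$ and $\beta_n(f)=0$ for $n>m$. This is (1). ∎

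This completes the proof of Theorem 1.

## 5. Removing the smoothability hypothesis

We keep the notation of Section 4. We will approximate $f$ by diffeomorphisms that may have extra fixed points, and show that these contribute only short bars. As in [LSV], we modify $f$ by pushing across Le Calvez's transverse foliations. Unlike there, we modify it first and choose an invariant measure afterwards.

### 5.1. Local models and the proof of Theorem 2

A measure is *good* if it is finite, has no atoms and is positive on nonempty open sets. Let $V_p\subset\operatorname{int}D_p$ be closed discs around $p\in X$. A *model* at $p$ consists of:

* a homeomorphism $g$ equal to $f$ outside $V_p$;
* a good measure $\nu$ on $D_p$ such that $g_*\nu=\nu$ on $D_p\cap g(D_p)$;
* closed discs $E_p,E'_p\subset\operatorname{int}V_p$, possibly empty, such that $E_p\cup g(E_p)\subset\operatorname{int}E'_p$ and all fixed points of $g$ in $V_p$ lie in $\operatorname{int}E_p$.

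We also require that, in some orientation-preserving chart, $g$ is smooth near $E_p$ and $\nu$ is an area form near $E'_p$.

**Lemma 9.** *Fix neighborhoods of $f$ and of $X$. If the $D_p$ are small enough, there are discs $V_p$ and $\tau>0$ with the following property. Given models at all $p$, of total mass less than $\tau$, there are $\varphi\in\mathrm{Ham}$, a constant $c\in[\frac12,2]$ and smooth embeddings $\iota:E'_p\to\Sigma$ such that*
$$\iota^*\omega=c\nu,\qquad\varphi\iota=\iota g\ \text{ on }E_p,\qquad\mathrm{Fix}_c(\varphi)\subset\bigcup\iota(\operatorname{int}E_p).$$
*The map $\varphi$ and the images of the $\iota$ lie in the given neighborhoods.*

**Lemma 10.** *If $D_p$ is small enough, one of the following holds for every $V_p$.*

**(S)** *There is a model whose fixed points in $V_p$ are all nondegenerate, of index $-1$.*

**(R)** *There are two models $(g^\pm,\omega)$, with the same discs $E_p,E'_p$, whose fixed points in $V_p$ are nondegenerate. They satisfy:*

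1. *Both maps are the half-turn near a round Darboux disc $\Delta\subset\operatorname{int}E_p$ centered at $p$.*
2. *We have $g^+=\varphi_Q^1g^-$, where $Q$ is supported in $\operatorname{int}E_p$ and is constant near $\Delta$ at each time.*
3. *Lift $g^\pm$ to the universal cover of the punctured disc so that $\Delta$ makes $+\frac12$ turn. Each fixed point $y\ne p$ then makes an integer number $\mathrm{lk}(y)$ of turns. We have $\mathrm{lk}(y)\ge1$ for $g^+$ and $\mathrm{lk}(y)\le0$ for $g^-$.*

We call $p$ a *saddle point* or a *rotation point* accordingly. Let us deduce Theorem 2 before proving the two lemmas.

*Proof of (1) in general.* Let $a,\lambda>0$ be small. At a saddle point, use the model from (S) with its measure multiplied by $a$. At a rotation point, use $g^-$ with the measure
$$\nu=a(\sigma+\lambda\omega),$$
where $\sigma\ge0$ is a rotation-invariant $2$-form of mass one supported in $\Delta$. Lemma 9 gives a map $\varphi^-$. Renaming $ca$ as $a$, we may assume that $c=1$.

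Let $\varphi^+$ be the composition of $\varphi^-$ with the maps $\iota\varphi_Q^1\iota^{-1}$. Since $dQ=0$ on $\Delta$, these are generated by $a\lambda\,Q\circ\iota^{-1}$. Both $\varphi^\pm$ are as close to $f$ as we wish. Their contractible fixed points are those of the models, and by (F1) their barcodes are $O(a\lambda)$-close. Here and below, implied constants depend only on the models.

Call *principal* the rotation points, which have even degree, and the fixed points of the saddle models, which have odd degree. Call the remaining fixed points *auxiliary*. On the sphere, actions will be read modulo the total area.

The action of a principal point is the same for $\varphi^+$ and $\varphi^-$ up to $O(a\lambda)$. For an auxiliary point $y$ near $p$,
$$\mathcal A^\pm(y)=\mathcal A^-(p)+\varsigma\,a\bigl(\mathrm{lk}(y)-\tfrac12\bigr)+O(a\lambda),\tag{2}$$
where the sign $\varsigma$ depends only on conventions. Indeed, up to sign, the action difference is $\int_\gamma((g^\pm)^*\alpha-\alpha)$, where $\gamma\subset E_p$ joins $p$ to $y$ and $d\alpha=\nu$. The form $\sigma$ has a primitive that is rotation invariant on $\Delta$ and is the differential of the angle, in turns, outside $\Delta$. It contributes $\mathrm{lk}(y)-\frac12$.

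So the actions near a rotation point lie in an interval of length $O(a)$, which we call its *window*. By Lemma 8 we may compose both maps with some $u_t$, $|t|=O(a)$, so that the windows are at distance at least $a$ from each other and from the odd principal actions. Now add $s$ to $t_p$ at all rotation points, for $|s|\le\varepsilon/2$. This gives two families $\varphi_s^\pm$.

Choose $\delta=O(a\lambda)$ at least four times all the errors above, and take $\lambda$ so small that $\delta\ll a$.

**Claim.** *For every $s$, each endpoint of a bar of $\varphi_s^-$ of length at least $\delta$ is within $\delta$ of a principal action of the same parity.*

Indeed, such a bar is matched with a nearby bar of $\varphi_s^+$ in the same degree. Two corresponding endpoints cannot both be auxiliary, by (2), property 3 and the separation of the windows. So one of them is principal, which proves the Claim.

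At $s=0$, auxiliary actions are at distance at least $a/3$ from principal ones. By the Claim, they are endpoints only of bars shorter than $\delta$. A principal action is at distance at least $a/3$ from every action of the other parity, so its bar is longer than $\delta$.

The short bars thus pair off the auxiliary points of each window, with opposite indices. Hence $L(f,p)=1$ at a rotation point, and there are $N(f)$ principal points in all. It follows that $\varphi_0^-$ has exactly $m$ finite bars of length at least $\delta$.

Suppose that one of these is shorter than $\varepsilon/4$. Follow it by Lemma 4, varying $s$ in the direction that moves the even endpoint toward the odd one. While its length is at least $\delta$, the Claim confines its odd endpoint, and its even endpoint minus $s$, to fixed intervals of length at most $2N(f)\delta$. So its length drops to $\delta$ at some $s_1$ with $|s_1|\le\varepsilon/4+4N(f)\delta$.

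At $s_1$ both endpoints are within $2\delta$ of the action of a rotation point. For $|s-s_1|\le\delta$ they stay within $3\delta$ of that action, so neither is auxiliary. The length then decreases at unit speed and reaches zero, contradicting Lemma 4.

Thus $\beta_n(\varphi_0^-)\ge\varepsilon/4$ for $n\le m$, and $\beta_n(\varphi_0^-)<\delta$ for $n>m$. We can make $\varphi_0^-$ tend to $f$ and $\delta$ tend to zero, so Theorem 3 gives (1). ∎

### 5.2. Changing the invariant measure: proof of Lemma 9

The Oxtoby–Ulam theorem [OU] says that two good measures of equal mass on the interior of a compact connected surface differ by a homeomorphism fixing the boundary pointwise. We need the following consequence.

$(*)$ *On a fixed compact connected subsurface of $\Sigma$, this homeomorphism can be taken $C^0$ small if both measures are close enough to $\omega$ in total variation.*

To see this, take a fine triangulation and disjoint small discs, one straddling each interior edge. Move them slightly so that their boundaries are negligible for both measures. Since the dual graph is connected, we can redistribute the first measure within each small disc, keeping it good, so that it gives each triangle the same mass as the second. Apply the theorem first in the small discs and then in the triangles.

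**Step 1: the choices.** Take small disjoint closed discs $D'_p$ containing $D_p\cup f^{\pm1}(D_p)$ in their interiors. Write $D,D',V$ for the unions over $p$, and put $A=D'\setminus\operatorname{int}D$. Let $\eta$ be smaller than the minimum of $d_f$ on $f^{-1}(A)$.

Choose $V$ with $V\cup f(V)\subset\operatorname{int}D$. Take $\omega(V)$ and $\tau$ so small that, on each annulus of $A$, statement $(*)$ gives $\eta$-small homeomorphisms for measures within $\omega(V)+\tau$ of $\omega$. Combine the given models into one map $g$ and one measure $\nu$ on $D$.

**Step 2: the new measure.** A *run* is a maximal orbit segment contained in $D$. Let $Z$ be the union of the runs of $f$ that meet $V$, and put $Z^\pm=Z\cup f^{\pm1}(Z)$. Then
$$f(Z^-)=Z^+,\qquad Z^\pm\cap D=Z,\qquad\omega(Z^\pm\setminus D)\le\omega(V).$$
The inequality holds because sending a point of $Z^-\setminus D$ to its first visit to $V$ is injective and preserves area; the case of $Z^+$ is symmetric.

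Extend $\nu$ to a measure $\nu^\pm$ on $D\cup g^{\pm1}(D)$, using $g^{\pm1}_*\nu$ outside $D$. Set
$$\mu^\pm=\omega|_{\Sigma\setminus Z^\pm}+\nu^\pm.$$
These are good measures. Since $g=f$ outside $V\subset Z$, we have $g_*\mu^-=\mu^+$.

The two measures agree on $D$ and outside $\operatorname{int}D'$. On each annulus of $A$ they have equal mass and are within $\omega(V)+\tau$ of $\omega$. So there is an $\eta$-small homeomorphism $h$, supported in $A$, with $h_*\mu^+=\mu^-$. The map $hg$ preserves $\mu^-$ and equals $g$ on $V$. By the choice of $\eta$, it has no contractible fixed point outside $V$.

**Step 3: returning to $\omega$.** If $D'$ and $\tau$ are small, $(*)$ gives a homeomorphism $\Theta$ close to the identity with $\Theta_*(c\mu^-)=\omega$, where $c$ is close to $1$.

By Moser's theorem, choose a smooth embedding $\iota:E'_p\to\Theta(\operatorname{int}D_p)$ with $\iota^*\omega=c\nu$. By the Schoenflies and Oxtoby–Ulam theorems, we can alter $\Theta$ inside $D_p$ so that $\Theta=\iota$ on $E'_p$. Then $F=\Theta hg\Theta^{-1}$ preserves $\omega$, is close to $f$, and is smooth near each $\iota(E_p)$.

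Recall that $\overline{\mathrm{Ham}}$ consists of the area-preserving homeomorphisms isotopic to the identity with zero mean rotation vector [Fa; Ser, §2]. The pairs $(hg,\mu^-)$ and $(f,\omega)$ differ only within small discs around $X$. Testing against closed $1$-forms that vanish on slightly larger discs shows that they have the same mean rotation vector. Hence $F\in\overline{\mathrm{Ham}}$.

**Step 4: smoothing.** Take $\varphi'\in\mathrm{Ham}$ very close to $F$. By the extension lemma, $\varphi'^{-1}F$ agrees on the discs $\iota(E_p)$ with a $C^0$ small $e\in\mathrm{Ham}$. Then $\varphi=\varphi'e$ equals $F$ on these discs. It has no contractible fixed point outside their interiors, because $d_F$ is bounded below there. ∎

### 5.3. Proof of Lemma 10: saddle points

We use the following theorem of Le Calvez [LC1; LC2, §3], together with the classification in [LR, Appendix B].

*Let $p$ be an isolated fixed point of a local homeomorphism preserving area and orientation. For every local isotopy from the identity to it that fixes $p$, there is an oriented topological foliation of a punctured neighborhood of $p$ with the following property. The trajectory of each point close to $p$ is homotopic there, with fixed endpoints, to a positively transverse path. Near $p$, the foliation is homeomorphic either to the radial foliation or to a saddle. A saddle consists of $2k\ge2$ hyperbolic sectors, with at most one parabolic sector between consecutive ones.*

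Suppose that some isotopy gives a saddle. We prove (S).

**A Lyapunov function.** In a chart $z=re^{i\theta}$, let $\xi$ be the gradient of $\operatorname{Im}z^k$, which preserves Lebesgue measure. Put
$$\Gamma^u=\{z^k\in i\mathbb R_{\ge0}\},\qquad\Gamma^s=\{z^k\in i\mathbb R_{\le0}\}.$$
By the classification, we can choose the chart so that the foliation has the following form.

* Each hyperbolic sector is an angular sector on which $\operatorname{Im}z^k$ does not change sign. It contains a ray of $\Gamma^u$ if transverse paths enter it, and a ray of $\Gamma^s$ if they leave it.
* Its leaves are the level curves of $rw(\theta)$, where $w$ is the tent function equal to $1$ on that ray and to $0$ on the sides.
* The parabolic sectors fill the gaps and are foliated by rays.

Put $\Lambda=1+rw$ in the open hyperbolic sectors around $\Gamma^u$, and $\Lambda=-1-rw$ in those around $\Gamma^s$. On a parabolic sector, let $\Lambda$ be an affine function of $\theta$ running from $-1$ to $1$ in the direction of transverse paths. Put $\Lambda=0$ at $p$ and on any side shared by two hyperbolic sectors.

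The function $\Lambda$ is bounded and Borel, and increases strictly along transverse paths. Hence $\Lambda\circ f>\Lambda$ on $D_p\setminus\{p\}$. It also increases strictly along nonconstant orbits of $\xi$, since
$$d(rw)(\xi)=kr^{k-1}(w\sin k\theta+w'\cos k\theta).$$

**The map.** Let $\Phi_t$ be the flow of $\xi$, cut off by a nonnegative function that is supported in $V_p\cap f(V_p)$ and equals $1$ for $r\le R$. Take a closed round disc $B$ around $p$ so small that:

* $|\Lambda|<1+R/2$ on $B\cup f(B)$;
* every point of $f(B)\setminus\Gamma^s$ flows into $\{\Lambda>1+R/2\}$;
* every point of $B\setminus\Gamma^u$ flows backward into $\{\Lambda<-1-R/2\}$.

If $k=1$, the last two properties hold without removing $\Gamma^s$ and $\Gamma^u$. In that case put $f_1=f$ and $B_0=\emptyset$.

If $k\ge2$, note that $f$ maps each ray of $\Gamma^u\cap B$ into its own sector. Follow its image from the outer end until it meets a small circle around $p$. Continue along this circle, within the sector, to the ray, and then down the ray. The Schoenflies theorem gives a homeomorphism $f_1$ that maps $\Gamma^u\cap B$ onto the resulting star, equals $f$ outside $B$, and is the identity on an open disc $B_0\ni p$. In particular $f_1(\Gamma^u\cap B)\cap\Gamma^s=\{p\}$.

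By compactness, there is a time $M$ such that every $y\in B\setminus B_0$ satisfies
$$\Lambda(\Phi_{-M}y)<-1-R/2\qquad\text{or}\qquad\Lambda(\Phi_Mf_1y)>1+R/2.$$
Put $g=\Phi_Mf_1\Phi_M$, which equals $f$ outside $V_p$. Consider in turn the cases where $y=\Phi_M(z)$ lies outside $B$, in $B_0$, and in $B\setminus B_0$. In each case $\Lambda(gz)>\Lambda(z)$, for every $z\in D_p$ other than $z=p$ when $k\ge2$.

**The measure.** If $k=1$, put $U=\emptyset$. Otherwise $g=\Phi_{2M}$ on some round disc $U_1$ around $p$, and we take a much smaller round disc $U$. An orbit leaving $U$ follows $\xi$ outward and exits $U_1$ near $\Gamma^u$, where $\Lambda>\sup_U\Lambda$. It therefore does not return to $U$ while it stays in $D_p$.

Since $\Lambda$ increases strictly, no invariant probability measure is carried by $D_p\setminus\operatorname{int}U$. So orbit segments in this set have bounded length.

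Define $\nu$ by transporting Lebesgue measure from $U$ along the runs of $g$ that meet $U$. Along the other runs, transport the restriction of $\omega$ to their first points. This measure is finite, has no atoms and has the required invariance.

It also has full support. The construction divides $D_p$ into finitely many pieces, defined by open and closed conditions. On each piece, $\nu$ is the image of Lebesgue measure or of $\omega$ under an iterate of $g$. Every nonempty open set meets the interior of one of these pieces.

If $k=1$, there is no fixed point and we take $E_p=E'_p=\emptyset$. If $k\ge2$, take $E_p$ and $E'_p$ in $U$. A $C^\infty$ small change preserving Lebesgue measure turns $g$, near $p$, into the time-$2M$ map of the gradient flow of $\operatorname{Im}(z^k-\kappa z)$, with $\kappa\neq0$ small. Its fixed points are then $k-1$ nondegenerate points of index $-1$. This proves (S).

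### 5.4. Proof of Lemma 10: rotation points

Suppose now that every isotopy gives a radial foliation. Homotopy classes of local isotopies correspond to lifts $\tilde f$ to the universal cover of the punctured disc. Measure angles in turns, and let $T$ be the deck transformation that adds one turn.

Each lift is *positive*, meaning that $\theta\circ\tilde f>\theta$ near $p$ in some orientation-preserving chart, or *negative*, meaning the reverse inequality. Assume for the moment that some lift $\tilde f$ is positive while $T^{-1}\tilde f$ is negative. Then two charts have angle functions satisfying, near $p$,
$$\theta_0\circ\tilde f>\theta_0,\qquad\theta_1\circ\tilde f<\theta_1+1.\tag{3}$$

Choose discs $V_0\subset E_p\subset E'_p\subset\operatorname{int}V_p$ around $p$ with $E_p\cup f(E_p)\subset\operatorname{int}E'_p$. Take $V_0$ so small that, in each chart, $V_0\cup f(V_0)$ lies in the interior of a round disc contained in $\operatorname{int}E_p$.

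**Smoothing near $p$.** Write a close smooth approximation of $f$ as $fe$. Fragment $e=e_1\cdots e_n$ along a cover whose first disc is $\operatorname{int}V_p$ and whose other discs avoid $E'_p$. Then $fe_1$ preserves area, is close to $f$, equals $f$ outside $V_p$, and is smooth near $E_p$. Approximate both charts by smooth ones as well.

Next modify the charts and the map in a very small neighborhood of $p$. We arrange that both charts agree near $p$ with one Darboux chart, and that the new area-preserving map $g_0$ is the half-turn near a round disc $\Delta$. After inserting full twists around $\Delta$, the lift that continues $\tilde f$ moves $\Delta$ by exactly $\frac12$.

The inequalities (3) now hold for $g_0$ on $E_p\setminus V_0$ and near $\Delta$. On $E_p$ they can fail only within a compact set $C\subset V_0\setminus\Delta$.

**Twisting.** Let $r_0$ be the radius in the first chart. Take a monotone function of $r_0$ that is constant near $\Delta$, is supported in $\operatorname{int}E_p$, and has nonzero derivative on $g_0(C)$. With the right sign, its Hamiltonian flow never decreases $\theta_0$, and increases it at a positive rate on $g_0(C)$.

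Let $g^+$ be $g_0$ followed by this flow for a long time. Its lift increases $\theta_0$ on all of $E_p\setminus\{p\}$, so $\mathrm{lk}\ge1$ at its fixed points. The opposite twist in the second chart gives $g^-$, with $\mathrm{lk}\le0$. Small Hamiltonian perturbations supported in $\operatorname{int}E_p\setminus\Delta$ make all the fixed points nondegenerate. Properties 1–3 hold by construction.

**The choice of the lift.** It remains to justify our assumption. If $\tilde f$ is negative, so is $T^{-1}\tilde f$. It therefore suffices to show that there are both positive and negative lifts.

Suppose that all lifts are positive; the other case is symmetric. By the Schoenflies and Oxtoby–Ulam theorems, the restriction of $f$ to a small disc extends to an area-preserving homeomorphism $F$ of a larger disc that is the identity near the boundary. Let $\tilde F$ be the lift that is the identity there.

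For large $n$, the lift $T^{-n}\tilde F$ has no fixed point. Indeed, $p$ is the only fixed point in the small disc, and angular displacement is bounded outside it. This lift is positive, and the construction of $g^+$ used only positivity.

Applying that construction gives an area-preserving homeomorphism of the closed annulus outside $\Delta$. It has a lift without fixed points that moves one boundary circle by $\frac12$ and the other by $-n$. This contradicts the Poincaré–Birkhoff theorem [Fr]. Lemma 10 is proved, and with it Theorem 2. ∎
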